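\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\e{\varepsilon}
\def\a{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\om{\omega}
\def\vr{\varphi}
\def\re{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\D{{\mathbb D}}
\def\ff{{\mathfrak f}}
\def\cM{{\mathcal M}}
\def\tM{{\widetilde M}}
\def\tH{{\widetilde H}}
\def\tga{{\widetilde\gamma}}
\def\hM{{\widehat M}}
\def\hG{{\widehat G}}
\def\hom{{\widehat\omega}}
\def\hbe{{\widehat\beta}}
\def\oH{{\overline H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\proofname}{{\bf Proof}}

\theoremstyle{plain}
\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}

\title{A short proof of homogenization on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the homogenization theorem of Contreras,
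Iturriaga and Siconolfi for Tonelli Hamiltonians on abelian covers of a
compact manifold. One inequality comes from closing a curve, and the other
from the variance of a sum of independent vectors. The convergence is
obtained up to the initial time.
\end{abstract}

\maketitle

\section{Introduction}

\parskip +3pt

The aim of this paper is to show that homogenization of the convex
Hamilton-Jacobi equation, on an abelian cover of any compact manifold, follows
from a direct comparison of curves with invariant measures. Besides the
classical formulas for the solutions, the only result we quote is Tonelli's
theorem on minimizers.

The model statement is due to Lions, Papanicolaou and Varadhan~\cite{LPV}.
For a Hamiltonian $H(x,p)$ which is $\Z^n$-periodic in $x$ and coercive in
$p$, they showed that the solutions of
$$
\partial_t u^\e+H\big(\tfrac x\e,\partial_xu^\e\big)=0
$$
approach, as $\e\to0$, those of an equation
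$\partial_tu+\oH(\partial_xu)=0$. Contreras, Iturriaga and
Siconolfi~\cite{CIS} found the form that this result takes when the torus is
replaced by another compact manifold. We begin by recalling their setting.

Let $M$ be a closed connected Riemannian manifold. Let $H:T^*M\to\re$ be a
{\it Tonelli Hamiltonian}: it is $C^2$, and along the fibers it is superlinear
and has positive definite Hessian. Denote by
$$
L(x,v)=\max_{p\in T_x^*M}\big[\,p(v)-H(x,p)\,\big]
$$
its Lagrangian, and by $\vr_s$ the Euler-Lagrange flow on $TM$.

Write $V=H_1(M,\re)$ and give $V$ a Euclidean norm. Choose closed 1-forms
$\om_1,\dots,\om_k$ whose classes are a basis of $H^1(M,\re)=V^*$, let
$e_1,\dots,e_k$ be the dual basis of $V$, and put
$$
\om=\textstyle\sum_i\om_i\,e_i:TM\longrightarrow V.
$$
The integral of $\om$ over a loop is the real homology class of the loop.
The {\it maximal free abelian cover} $\pi:\tM\to M$ corresponds to the kernel
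of $\pi_1(M)\to V$, so $\pi^*\om$ is exact. Fix $x_0\in\tM$ and set
$$
G(x)=\int_{x_0}^x\pi^*\om,\qquad F_\e=\e\,G:\tM\longrightarrow V.
$$
The image of $G$ contains the lattice of integral classes, so every point of
$V$ is a limit of points $F_\e(x_\e)$.

Let $\cM$ be the set of $\vr_s$-invariant Borel probabilities on $TM$ with
compact support. The {\it homology} and the {\it action} of $\mu\in\cM$ are
$$
\rho(\mu)=\int\om\;d\mu\in V,\qquad A(\mu)=\int L\;d\mu .
$$
Mather's functions~\cite{Mat} are\footnote{One gets the same $\a$ from all
invariant probabilities of finite action. Indeed, condition such a measure on
the compact invariant set where the energy is at most $n$, and let
$n\to\infty$.}
$$
\be(h)=\inf\{\,A(\mu)\mid\mu\in\cM,\ \rho(\mu)=h\,\},
\qquad
\a(c)=\sup_{h\in V}\big[\,c\cdot h-\be(h)\,\big].
$$

\begin{Theorem}[Contreras, Iturriaga, Siconolfi]\label{TA}\quad

Let $f:V\to\re$ be continuous with at most linear growth, and let
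$f_\e:\tM\to\re$ be continuous functions such that
$$
\de_\e:=\sup_{x\in\tM}\big|f_\e(x)-f(F_\e(x))\big|\longrightarrow0
\quad\text{as }\e\to0 .
$$
Denote by $\tH$ the lift of $H$ to $T^*\tM$, and by $v^\e$ and $u$ the
viscosity solutions of
\begin{alignat}{3}
\partial_tv^\e+\tH\big(x,\tfrac1\e\partial_xv^\e\big)&=0
&\quad&\text{in }\tM\times\,]0,+\infty[,&\qquad v^\e(\cdot,0)&=f_\e;
\label{Pe}\\
\partial_tu+\a(\partial_hu)&=0
&&\text{in }V\times\,]0,+\infty[,& u(\cdot,0)&=f.
\label{P0}
\end{alignat}
Then $v^\e$ locally uniformly $F_\e$--converges to $u$ in
$\tM\times[0,+\infty[$. That is, along any sequence $\e\to0$, and for any
$x_\e\in\tM$ and $t_\e\ge0$,
$$
\big(F_\e(x_\e),t_\e\big)\to(h,t)\in V\times[0,+\infty[
\qquad\Longrightarrow\qquad v^\e(x_\e,t_\e)\to u(h,t).
$$
\end{Theorem}

This is the main theorem of \cite{CIS}, where the conclusion is stated for
$t>0$. Our proof, in Sections~\ref{Scurves} and~\ref{STA}, covers $t=0$ with
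no separate argument. We add three comments on its relation to earlier work.

1) The proof in \cite{CIS} rests on Mather's theorem \cite[p.~181]{Mat} that
the mean minimal action between two points of $\tM$ is uniformly asymptotic to
$\be$. It also needs an a priori bound on minimizers and a comparison of the
metrics of $\tM$ and $V$. Contreras and Estrada~\cite{CE} gave a second proof,
for equi-Lipschitz data, by Evans' perturbed test functions~\cite{Ev}. It uses
solutions of the cell problem, uniform Lipschitz estimates and an
Arzel\`a-Ascoli theorem for varying spaces. There are extensions to nilpotent
groups by Sorrentino~\cite{So} and, through subadditive ergodic theory, to
random Hamiltonians by Pozza and Sorrentino~\cite{PS}.

2) None of these tools is needed here. We write $v^\e$ as an infimum over
curves in $M$, and $u$ as the infimum of the same expression over invariant
measures. It then suffices to turn a curve into a measure and a measure into a
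curve. The second step is the essential one, because the homology and action
of a non-ergodic measure need not be those of a single orbit. The customary
remedy is to pass to ergodic components and apply Birkhoff's theorem. We draw
orbit segments independently from the measure and join them. Invariance alone
gives each segment the correct mean, and independence makes the errors cancel.

3) The ingredients are old. Approximating measures by closed curves is at the
base of Ma\~n\'e's theory of holonomic measures \cite{Man}, \cite{CI}. Joining
pieces of curves by short arcs is a standard device, used for instance by
Mather~\cite{Mat} and Burago~\cite{Bu}. Selecting a good sample by computing a
variance is Maurey's empirical method, see~\cite{Pi}. Our contribution is to
apply this method to orbit segments, and to observe that the theorem then
follows directly. We do not seek sharp rates. On the torus, for Lipschitz data,
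Mitake, Tran and Yu~\cite{MTY} proved a one-sided bound of order $\e$, akin to
\eqref{lower} below, and Tran and Yu~\cite{TY} proved the two-sided bound using
Burago's curve cutting lemma.

\subsection{Subcovers}\quad

Let $\hM\to M$ be a connected regular cover whose group of deck
transformations $\D$ is abelian. The epimorphism $\pi_1(M)\to\D$ induces a
linear map $\ff$ from $V$ onto $W:=\D\otimes\re$. Put $\hom=\ff\circ\om$.
A loop in $\hM$ projects to a loop whose homology class is in $\ker\ff$.
Hence the lift of $\hom$ has a primitive $\hG:\hM\to W$. The second theorem
of \cite{CIS} has the same proof as the first, as we check in
Section~\ref{STB}.

\begin{Theorem}\label{TB}\quad

Theorem~\ref{TA} remains true when $\tM$, $V$, $F_\e$ and $\a$ are replaced by
$\hM$, $W$, $\e\,\hG$ and $\a\circ\ff^*:W^*\to\re$, respectively.
\end{Theorem}

\section{Curves and invariant measures}\label{Scurves}

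This section takes place on the compact manifold $M$. For an absolutely
continuous $\ga:[0,T]\to M$ and a function $\Psi$ on $TM$ we write
$\int_\ga\Psi=\int_0^T\Psi(\ga,\dot\ga)\,ds$. By a {\it curve} we mean such a
$\ga$ with finite action $\int_\ga L$. We use Tonelli's theorem in its usual
form, see \cite[\S2]{Mat} or \cite[Ch.~3]{CI}:

\begin{enumerate}
\item[(T1)] Given $T>0$ and $a\in\re$, the curves $[0,T]\to M$ with action at
most $a$ form a compact set in the uniform topology.
\item[(T2)] A curve which minimizes the action in its homotopy class, with
fixed endpoints and fixed time interval, is a $C^2$ solution of the
Euler-Lagrange equation.
\end{enumerate}

Any two points of $M$ are joined in time $1$ by a geodesic whose velocities
lie in the compact set
$$
K=\{\,(x,v)\in TM\mid |v|\le\diam M\,\}.
$$
We call such a geodesic a {\it link}. Give $V\times\re$ the product Euclidean
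norm and set
$$
\Phi=(\om,L):TM\to V\times\re,\qquad C=\max_K|\Phi| .
$$

\begin{Proposition}\label{close}
For every $T\ge0$ and every curve $\ga:[0,T]\to M$ there is $\mu\in\cM$ with
$$
\Big|(T+1)\,\rho(\mu)-\int_\ga\om\,\Big|\le C,
\qquad
(T+1)\,A(\mu)\le\int_\ga L+C .
$$
\end{Proposition}

\begin{proof}
Close $\ga$ with a link, obtaining a loop $\sigma$ of period $T+1$. Free
homotopy classes are closed under uniform limits. So by (T1) there is a loop
$\eta$ of least action among the loops of period $T+1$ freely homotopic to
$\sigma$. Its periodic extension satisfies the hypothesis of (T2) on every
interval of length $T+1$, and hence is a periodic orbit. Let $\mu\in\cM$ be the
time average along $(\eta,\dot\eta)$. Then
$$
(T+1)\,\rho(\mu)=\int_\eta\om=\int_\sigma\om,
\qquad
(T+1)\,A(\mu)=\int_\eta L\le\int_\sigma L .
$$
The contribution of the link to each integral over $\sigma$ has norm at
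most $C$.
\end{proof}

\begin{Proposition}\label{sample}
For every $\mu\in\cM$ there is a constant $B$ such that, for all $T\ge0$ and
$y\in M$, some curve $\ga:[0,T]\to M$ with $\ga(T)=y$ satisfies
$$
\Big|\int_\ga\Phi-T\int\Phi\;d\mu\,\Big|\le3B\,T^{2/3}.
$$
\end{Proposition}

\begin{proof}
Let $\Psi=\Phi-\int\Phi\,d\mu$ and let $B$ be the maximum of $|\Psi|$ on
$K\cup\supp\mu$. We have to bound $\big|\int_\ga\Psi\big|$. If $T<1$, take the
constant curve. If $T\ge1$, put
$$
N=\lfloor T^{2/3}\rfloor,\qquad S=\frac TN-1\ge0,\qquad
Y(z)=\int_0^S\Psi(\vr_s(z))\;ds .
$$
Since $\mu$ is invariant, $\int Y\,d\mu=0$ and $|Y|\le BS$ on $\supp\mu$.
When the square below is expanded, the cross terms therefore have integral
zero, and
$$
\int\big|Y(z_1)+\dots+Y(z_N)\big|^2\;d\mu(z_1)\cdots d\mu(z_N)
=N\int|Y|^2\,d\mu\le NB^2S^2 .
$$
So there are $z_1,\dots,z_N\in TM$ with
$\big|\sum_iY(z_i)\big|\le BS\sqrt N$.

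For $i=1,\dots,N$ in turn, follow the projected orbit of $z_i$ for time $S$,
and then take a link to the base point of $z_{i+1}$, or to $y$ if $i=N$.
The resulting curve $\ga$ has duration $N(S+1)=T$. As
$\frac12T^{2/3}\le N\le T^{2/3}$,
\[
\Big|\int_\ga\Psi\,\Big|\le BS\sqrt N+BN
\le B\Big(\frac T{\sqrt N}+N\Big)\le3B\,T^{2/3}.\qedhere
\]
\end{proof}

\section{Homogenization in the maximal cover}\label{STA}

We start, as in \cite{CIS}, from the classical formulas for the two solutions.

Take $\e$ so small that $\de_\e<\infty$. Since $G$ is Lipschitz, $f_\e$ has at
most linear growth. The Hamiltonian in \eqref{Pe} is the lift of a Tonelli
Hamiltonian with Lagrangian $L(x,\e v)$. The viscosity solution is then given
by the Lax-Oleinik formula, see \cite{Fa}. After rescaling time by $\e$ it
reads
$$
v^\e(x,t)=\inf\Big\{\,f_\e(\tga(0))+\e\int_{\pi\circ\tga}L\;\Big|\;
\tga:[0,\tfrac t\e]\to\tM,\ \ \tga(\tfrac t\e)=x\,\Big\}.
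$$
A curve $\ga$ in $M$ ending at $\pi(x)$ has a unique lift $\tga$ ending at
$x$, and $F_\e(\tga(0))=F_\e(x)-\e\int_\ga\om$. Hence
$|v^\e-U^\e|\le\de_\e$, where
\begin{equation}\label{Ue}
U^\e(x,t)=\inf_\ga\Big\{\,f\Big(F_\e(x)-\e\int_\ga\om\Big)
+\e\int_\ga L\,\Big\}
\end{equation}
and $\ga$ runs over the curves $[0,\frac t\e]\to M$ ending at $\pi(x)$.

The function $\be$ is convex, because $\rho$ and $A$ are affine. It is
superlinear, because for each $R$ there is a bound $L\ge R\,|\om|-b_R$, which
integrates to $\be(h)\ge R\,|h|-b_R$. It is also finite. Indeed,
Proposition~\ref{close}, applied to loops with $T=1$, shows that the convex set
$2\rho(\cM)$ comes within $C$ of every integral class; so this set lies in no
half-space and equals $V$. For such a $\be$, and for $f$ continuous with at
most linear growth, the viscosity solution of \eqref{P0} is the continuous
function\footnote{Continuity is part of the notion of solution, but it can
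also be read from the formula. An infimum of continuous functions is upper
semicontinuous. Let $(h_n,t_n)\to(h,t)$ and let $\xi_n$ be optimal for
$u(h_n,t_n)$ up to $\frac1n$. The growth of $f$ and $\be$ gives, for every
$R>0$, a bound $R\,t_n|\xi_n|\le c+c_R\,t_n$ with $c$ independent of $R$.
If $t>0$, then $\xi_n$ is bounded and we pass to convergent subsequences.
If $t=0$, then $t_n\xi_n\to0$ and we use that $\be$ is bounded below.
In both cases $\liminf_n u(h_n,t_n)\ge u(h,t)$.}
on $V\times[0,+\infty[$ given by the Hopf-Lax formula
$u(h,t)=\inf_{\xi\in V}\{f(h-t\xi)+t\be(\xi)\}$, see \cite{St}.
By the definition of $\be$,
\begin{equation}\label{u}
u(h,t)=\inf_{\mu\in\cM}\big\{\,f\big(h-t\,\rho(\mu)\big)+t\,A(\mu)\,\big\}.
\end{equation}

\medskip

\noindent{\bf Proof of Theorem~\ref{TA}:}

Let $F_\e(x_\e)\to h$ and $t_\e\to t\ge0$. Since $\de_\e\to0$, it is enough to
prove that $U^\e(x_\e,t_\e)\to u(h,t)$.

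Fix $\mu\in\cM$. Proposition~\ref{sample}, with $T=t_\e/\e$ and $y=\pi(x_\e)$,
gives curves $\ga_\e$ admissible in \eqref{Ue} such that
$$
\Big|\,\e\int_{\ga_\e}\Phi-t_\e\,\big(\rho(\mu),A(\mu)\big)\Big|
\le3B\,\e^{1/3}\,t_\e^{2/3}\longrightarrow0 .
$$
As $f$ is continuous,
$\limsup_\e U^\e(x_\e,t_\e)\le f(h-t\rho(\mu))+tA(\mu)$.
Taking the infimum over $\mu$ we get
$$
\limsup_\e U^\e(x_\e,t_\e)\le u(h,t).
$$

Conversely, let $\ga$ be any curve admissible for $U^\e(x_\e,t_\e)$, and let
$\mu$ be given by Proposition~\ref{close}. Put
$$
q=F_\e(x_\e)-\e\int_\ga\om,\qquad h'=q+(t_\e+\e)\,\rho(\mu).
$$
Then $|h'-F_\e(x_\e)|\le C\e$, and by \eqref{u}
$$
u(h',t_\e+\e)\le f(q)+(t_\e+\e)\,A(\mu)\le f(q)+\e\int_\ga L+C\e .
$$
Taking the infimum over $\ga$ we get
\begin{equation}\label{lower}
U^\e(x_\e,t_\e)\ \ge\ \min_{|h'-F_\e(x_\e)|\le C\e}u(h',t_\e+\e)\;-\;C\e .
\end{equation}
The right hand side tends to $u(h,t)$, because $u$ is continuous.
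\qed

\section{Subcovers}\label{STB}

\noindent{\bf Proof of Theorem~\ref{TB}:}

Applying the linear map $\ff$, we see that Propositions~\ref{close}
and~\ref{sample} hold, with other constants, for $\hom$ and $\ff\circ\rho$ in
place of $\om$ and $\rho$. Since $d\hG$ is the lift of $\hom$, the solution on
$\hM$ is within $\de_\e$ of the function \eqref{Ue} written with $\e\,\hG$ and
$\hom$. For $z\in W$ let
$$
\hbe(z)=\inf\{\,A(\mu)\mid\mu\in\cM,\ \ff(\rho(\mu))=z\,\}.
$$
This function is convex and superlinear for the same reasons as $\be$, and it
is finite because $\ff$ and $\rho$ are onto. Its convex dual at $p\in W^*$ is
$$
\sup_{\mu\in\cM}\big[\,p\cdot\ff(\rho(\mu))-A(\mu)\,\big]=\a(\ff^*p).
$$
Hence the solution of the limit problem on $W$ is \eqref{u} written with
$\ff\circ\rho$. The proof of Theorem~\ref{TA} now applies word for word.
\qed

\end{document}
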